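# Modified scattering for the kinetic derivative NLS in $H^1\cap H^{0,1}$, and optimality of this space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Lee proved modified scattering for the kinetic derivative NLS with data small in $H^2\cap H^{1,1}$. We prove it in $\Sigma=H^1\cap H^{0,1}$, under the scale-invariant condition that $\|\phi'\|_2\|x\phi\|_2$ is small. We also find the leading term in the convergence of the mass. We then show that, for estimates with uniform constants, neither exponent in $\Sigma$ can be lowered and smallness cannot be replaced by boundedness, even in the dissipative case.

## 1. Introduction

We study
$$u_t=iu_{xx}+\partial_x\mathcal N(u),\qquad \mathcal N(u)=uK|u|^2,\qquad K=\alpha+\beta\mathcal H,\qquad u(0)=\phi,\tag{1}$$
on $\mathbb R$, where $\alpha,\beta$ are real and $\mathcal H$ has symbol $-i\operatorname{sgn}\xi$. The equation is invariant under $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$, and it is dissipative if $\beta<0$. We write $\|\cdot\|$ for the $L^2$ norm, $\|f\|_{H^{s,r}}=\|\langle x\rangle^r\langle\partial_x\rangle^sf\|$, and $J=x+2it\partial_x$.

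### Previous results

Kishimoto and Lee [KL2, Theorem 1.1] assume that $\|\phi\|_{H^2}+\|x\phi\|_{H^1}$ is small. They prove global existence, $t^{-1/2}$ decay in $W^{1,\infty}$, and
$$u(t,x)=t^{-1/2}W(x/t)e^{i\Psi(t,x)}+O(t^{-1/2-\delta_1})\quad\text{uniformly in }x,\tag{2}$$
with an explicit real phase $\Psi$ and some $\delta_1>0$. They also show that $\|u(t)\|$ converges at rate $O(t^{-1+\delta_2})$. To my knowledge this is the best asymptotic result for $\beta\ne0$.

For $\beta=0$, Hayashi and Naumkin [HN1, HN2] treat small data in $H^{1+r}\cap H^{1,r}$ with $r>1/2$. Byars [B] treats small data in $H^{1,1}$, with the error rates in Theorem 1(b) below. Inverse scattering treats generic large data in $H^{2,2}$ [JLPS]. All these results put a weight on $\phi'$.

For $\beta\neq0$, well-posedness is known locally in $H^2$, and globally if $\beta<0$ [KL1]. Kishimoto and Tsutsumi proved it locally in $H^s$, $s>1$, for $\beta<0$; see [KL1]. A small-data result for $s>1/2$ was claimed in [MP], but [KL1] reports gaps in its proof. We therefore prove the $H^1$ theory that we need.

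### New results

**Theorem 1.** *Let $\alpha,\beta\in\mathbb R$. There are $\varepsilon_0,C>0$ with the following property. Suppose $\varepsilon:=\|\phi'\|+\|x\phi\|\le\varepsilon_0$, and put $\delta=C\varepsilon^2$. Then (1) has a solution $u\in C([0,\infty);\Sigma)$. It is unique among solutions lying locally in time in the space $X^1$ of Section 2. Moreover:*

*(a) For all $t\ge0$,*
$$\|u(t)\|_{H^1}\le C\varepsilon,\qquad\|Ju(t)\|\le C\varepsilon\langle t\rangle^\delta,\qquad|u(t,x)|\le C\varepsilon(1+t+|x|)^{-1/2}.$$

*(b) There is $W\in L^2\cap L^\infty$, with $V_\infty(y):=\frac y2(K|W|^2)(y)$ bounded, such that for $t\ge1$*
$$u=t^{-1/2}W(x/t)\exp\Big(\frac{ix^2}{4t}+iV_\infty(x/t)\log t\Big)+R,$$
*where $\|R\|_\infty\le C\varepsilon t^{-3/4+\delta}$ and $\|R\|\le C\varepsilon t^{-1/2+\delta}$.*

*(c) We have $\|W\|=(1+O(\varepsilon^2))\|\phi\|$, and for $t\geq1$*
$$\|u(t)\|^2=\|W\|^2-\frac\beta t\big\||W|^2\big\|_{\dot H^{1/2}}^2+O(\varepsilon^4t^{-5/4+\delta}).$$

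*(d) If $x\phi'\in L^2$, of any size, then $\|u_x(t)\|_\infty\le C(\varepsilon+\|x\phi'\|)t^{-1/2}$ for $t\ge1$. If $\phi\in H^2\cap H^{1,1}$, then $u\in C([0,\infty);H^2\cap H^{1,1})$ and $\|u(t)\|_{W^{1,\infty}}\le C\langle t\rangle^{-1/2}\|\phi\|_{H^2\cap H^{1,1}}$.*

After rescaling, Theorem 1 applies whenever $\|\phi'\|\|x\phi\|\le\varepsilon_0^2/4$. It removes one derivative from each hypothesis of [KL2]. Part (c) shows that the mass converges at the exact rate $1/t$ when $\beta\ne0$ and $\phi\neq0$. The class $\Sigma$ appears to be new even for $\beta=0$.

**Theorem 2.** *Let $(\alpha,\beta)\ne(0,0)$, let $s,r\in(0,1]$ with $(s,r)\ne(1,1)$, and let $\varepsilon,\delta_1>0$. There are $c\in\mathbb R$, times $T_j\to\infty$, and solutions $u_j\in C([0,T_j];H^4\cap H^{0,4})$ of (1) whose data $\phi_j$ are bounded in $\Sigma$, such that*
$$\|\phi_j\|_{H^s}+\|\phi_j\|_{H^{0,r}}\le\varepsilon,\qquad T_j^{\delta_1}\operatorname*{osc}_{T_j/2\le t\le T_j}t^{1/2}|u_j(t,ct)|\to\infty .$$

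Formula (2) would bound this oscillation by $O(T_j^{-\delta_1})$. So (2), with a constant uniform in the data, fails on every ball about $0$ in $H^s\cap H^{0,r}$ and on large balls in $\Sigma$. For $\beta\ne0$, Theorem 2 concerns uniform estimates only. It does not exhibit a single solution violating (2).

**Method.** The local theory uses smoothing and maximal estimates, as proposed for (1) in [MP], but keeps the slowly decaying part of $\mathcal H|u|^2$ in the linear operator. No gauge transformation is needed.

The global argument follows the Hayashi–Naumkin scheme in physical variables, as in [LS]. The new difficulty is that $\Sigma$ controls the long-range potential with no room to spare. We overcome this by showing that a localized Sobolev norm at velocity $k$ does not grow before time $k^2$.

For $\beta\neq0$, Theorem 2 comes from the amplification of a tiny, distant wave packet. We justify this with a high-order approximate solution, in the spirit of Grenier [G].

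**Notation.** Constants may depend on $\alpha,\beta$. A function of $(t,x)$ is *regular* if it lies in $C_t(H^4\cap H^{0,4})\cap C^1_tH^2$. We use the algebra norm $\|f\|_{\mathcal F}=\|\hat f\|_{L^1}$. It is invariant under dilation and modulation, $K$ is bounded on it, and
$$\|f\|_\infty\lesssim\|f\|_{\mathcal F}\lesssim\|f\|^{1/2}\|f'\|^{1/2}.$$
Put
$$D_{u,\tilde u}w=wK|u|^2+\tilde uK\operatorname{Re}\big[\overline{(u+\tilde u)}\,w\big],\qquad D_u=D_{u,u}.$$
Then $\mathcal N(u)-\mathcal N(\tilde u)=D_{u,\tilde u}(u-\tilde u)$ and $\partial_x\mathcal N(u)=D_uu_x$.

## 2. Local theory

Let $I=[0,\tau]$ with $\tau\le1$. Everything in this section also holds backward in time, since $u\mapsto\overline{u(-t,-x)}$ only changes the sign of $\beta$.

Let $P_N$, $N=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections. Let $\|f\|_{\ell^pL^q}$ be the $\ell^p_n$ norm of $\|f\|_{L^q(I\times[n,n+1])}$. Convolution in $x$ with a finite measure is bounded in these norms. Define
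$$\|f\|_{X_N}=\|f\|_{L^\infty_tL^2_x}+N^{1/2}\|f\|_{\ell^\infty L^2}+N^{-2/3}\|f\|_{\ell^2L^\infty},$$
$$\|F\|_{Y_N}=\inf_{F=F_1+F_2}\big(\|F_1\|_{L^1_tL^2_x}+N^{-1/2}\|F_2\|_{\ell^1L^2}\big).$$
Put $\|f\|_X^2=\sum_N\|P_Nf\|_{X_N}^2$, and define $Y$ in the same way. The space $X^1$ consists of the $f\in C(I;H^1)$ with $\|f\|_{X^1}=\|f\|_X+\|f_x\|_X<\infty$. We have
$$\|F\|_Y\lesssim\|F\|_{L^1L^2},\qquad\Big|\iint F\bar w\Big|\lesssim\|F\|_Y\|w\|_X,\qquad\|f\|_{\ell^2L^\infty}\lesssim\|f\|_{X^1}.$$
For $f\in X^1$, dominated convergence shows that $\|f\|_{X^1}$ is continuous in $\tau$. By Bernstein's inequality, its limit as $\tau\to0$ is $O(\|f(0)\|_{H^1})$.

Split $K=K_{lo}+K_{hi}$, where $K_{lo}=\beta\mathcal HP_1$.

**Lemma 3.** *For each $i\in\{1,2,3\}$,*
$$\|\partial_x(f_1K_{hi}(f_2\bar f_3))\|_Y\lesssim\|f_i\|_X\prod_{j\ne i}\|f_j\|_{X^1}.$$
*The same holds for $K_{lo}$ if $i\ne1$.*

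*Proof.* For $K_{lo}$, use $\|K_{lo}(f_2\bar f_3)\|_{W^{1,\infty}}\lesssim\|f_2\|\|f_3\|$.

For $K_{hi}$, first suppose $f_j$ has frequency $N_j$, and order these as $N_{\max}\ge N_{\rm med}\ge N_{\min}$. We estimate the product in $\ell^1L^2$.

On frequencies $\lesssim L$, the operator $K_{hi}$ is convolution with a measure of mass $O(\log2L)$. So if $N_1=N_{\max}$, the product is bounded by a constant times
$$\log(2N_{\rm med})\|f_1\|_{\ell^\infty L^2}\|f_2\|_{\ell^2L^\infty}\|f_3\|_{\ell^2L^\infty}.$$
Otherwise bound it by $\|f_1\|_{\ell^2L^\infty}\|f_2\bar f_3\|_{L^2_{t,x}}$, and put the highest frequency in $\ell^\infty L^2$ and the remaining one in $\ell^2L^\infty$.

In both cases the output frequency satisfies $N\lesssim N_{\max}$, and
$$\|P_N\partial_x(f_1K_{hi}(f_2\bar f_3))\|_{Y_N}\lesssim(N/N_{\max})^{1/2}(N_{\rm med}N_{\min})^{3/4}\prod_j\|f_j\|_{X_{N_j}}.$$
Now sum, using $\sum_NN^{3/4}\|P_Nf\|_{X_N}\lesssim\|f\|_{X^1}$. If $N_i=N_{\max}$, use Young's inequality in $(N,N_i)$. Otherwise sum first over $N$ and over $N_i\le N_{\max}$, which costs $N_{\max}^{3/4}\|f_i\|_X$. ∎

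**Lemma 4.** *Let $\|u\|_{X^1}\le\eta$ be sufficiently small, and put $a=K_{lo}|u|^2$. If $w\in C(I;H^1)$ solves $w_t=iw_{xx}+(aw)_x+F$, then $\|w\|_X\lesssim\|w(0)\|+\|F\|_Y$.*

*Proof.* The function $a$ is real, has bounded frequency support, and satisfies $\|a\|_{W^{1,\infty}}\lesssim\eta^2$. Hence $g=P_Nw$ solves $g_t=ig_{xx}+ag_x+F_N$, where $F_N=P_NF+P_N(a_xw)+[P_N,a]w_x$ obeys
$$\|F_N\|_{Y_N}\lesssim\|P_NF\|_{Y_N}+\eta^2\sum_{N'\sim N}\|P_{N'}w\|_{L^\infty L^2}.\tag{3}$$

*Energy and smoothing.* Put $E_N=\|g\|_{L^\infty L^2}+N^{1/2}\|g\|_{\ell^\infty L^2}$. The energy identity gives
$$\|g\|_{L^\infty L^2}^2\lesssim\|g(0)\|^2+\|F_N\|_{Y_N}E_N.$$
With $\varphi=\arctan(x-n)$ and $j=\operatorname{Im}(\bar gg_x)$, we have
$$\frac d{dt}\int\varphi j=\int\Big(2\varphi'|g_x|^2-\tfrac12\varphi'''|g|^2-\varphi'aj+\operatorname{Im}\big[\bar F_N(2\varphi g_x+\varphi'g)\big]\Big).$$
Therefore
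$$\|g_x\|_{\ell^\infty L^2}^2\lesssim N\big(\|g\|^2_{L^\infty L^2}+\|F_N\|_{Y_N}E_N\big).$$
For $N\ge2$ we have $N\|g\|_{\ell^\infty L^2}\lesssim\|g_x\|_{\ell^\infty L^2}$, and for $N=1$ the energy bound suffices. Thus
$$E_N\lesssim\|g(0)\|+\|F_N\|_{Y_N}=:C_N.$$
Square, sum in $N$, and absorb the last term of (3). This gives $\sum C_N^2\lesssim\|w(0)\|^2+\|F\|_Y^2$.

*Maximal function.* The part of $a$ at frequencies $\lesssim1/N$ is $O(1/N)$ in $L^\infty$. The rest is $|u|^2$ convolved with a kernel of mass $O(\log2N)$, so it is $O(\log 2N)$ in $\ell^1L^\infty$. Hence
$$\|g_t-ig_{xx}\|_{Y_N}\lesssim C_N\log2N.$$

We use the maximal estimate $\|e^{it\partial_x^2}f\|_{\ell^2L^\infty}\lesssim\|f\|_{H^{3/5}}$ from [KPV, §2]. It is stated there for the Benjamin–Ono group and any exponent above $1/2$; split $f$ into positive and negative frequencies. It handles $g(0)$ and the $L^1L^2$ part of the force.

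For a force $H\in\ell^1L^2$ we use the Rademacher–Menshov argument. Let $\tilde P_N$ be an enlarged projection. For a dyadic interval $Q\subset[0,1]$ put
$$h_Q=\tilde P_N\int_{Q\cap I}e^{-it\partial_x^2}H\,dt.$$
The dual of the smoothing estimate just proved (with $a=0$), and the trivial bound, give
$$\|h_Q\|\lesssim\min(N^{-1/2},|Q|^{1/2})\|1_QH\|_{\ell^1L^2}.$$
By Minkowski's inequality, $\sum_{|Q|=2^{-m}}\|1_QH\|^2_{\ell^1L^2}\le\|H\|^2_{\ell^1L^2}$.

Each $[0,t)$ is a disjoint union of dyadic intervals of distinct lengths. So the Duhamel integral is pointwise at most
$$\sum_m\Big(\sum_{|Q|=2^{-m}}|e^{it\partial_x^2}h_Q|^2\Big)^{1/2}.$$
Its $\ell^2L^\infty$ norm is therefore $\lesssim N^{3/5}N^{-1/2}\log(2N)\|H\|_{\ell^1L^2}$. Altogether,
$$\|g\|_{\ell^2L^\infty}\lesssim N^{3/5}\log^2(2N)\,C_N\lesssim N^{2/3}C_N.\qquad∎$$

**Corollary 5.** *Let $\eta$ be sufficiently small.*

*(i) Suppose $\|u\|_{X^1},\|\tilde u\|_{X^1}\le\eta$, and $w\in C(I;H^1)$ solves $w_t=iw_{xx}+\partial_xD_{u,\tilde u}w+F$. Then*
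$$\|w\|_X\lesssim\|w(0)\|+\|F\|_Y,\qquad\|w\|_{L^\infty L^2}\le(1+C\eta^2)\|w(0)\|+C\|F\|_Y.$$

*(ii) If $u$ is regular and $\|u(0)\|_{H^1}+\|u_t-iu_{xx}-\partial_x\mathcal N(u)\|_{L^1H^1}\le\eta$, then $\|u\|_{X^1}\lesssim\eta$.*

*Proof.* The first bound follows from Lemmas 3 and 4. The second follows from the first and the energy inequality
$$\|w(t)\|^2\le\|w(0)\|^2+C\eta^2\|w\|_X^2+C\|F\|_Y\|w\|_X.$$
For (ii), apply the lemmas to $u$ and $u_x$. They give $\|u\|_{X^1}\lesssim\eta+\|u\|_{X^1}^3$ while this norm is small. Now use continuity in $\tau$. ∎

**Proposition 6.** *If $\eta=\|\phi\|_{H^1}$ is sufficiently small, then (1) has a unique solution in $X^1$ on $[0,1]$, and $\|u\|_{X^1}\lesssim\eta$. On such data the solution map is Lipschitz from $L^2$ to $X$. The spaces $\Sigma$, $H^2$ and $H^4\cap H^{0,4}$ persist, with continuity in time, and*
$$\|Ju\|_X\lesssim\|\phi\|_\Sigma,\qquad\|u_{xx}\|_X\lesssim\|\phi\|_{H^2}.$$

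*Proof.* For Schwartz $\phi$, set $u^0=0$ and solve
$$u^{n+1}_t=iu^{n+1}_{xx}+\partial_x\big(u^{n+1}K_{lo}|u^n|^2+u^nK_{hi}|u^n|^2\big),\qquad u^{n+1}(0)=\phi.$$
The transport coefficient is real, with bounded derivatives, so the usual energy method gives Schwartz iterates. By Lemmas 3 and 4 they are $O(\eta)$ in $X^1$, and their differences contract in $X$.

The operator $J$ commutes with $\partial_t-i\partial_x^2$, and $[J,\partial_x]=-1$. For $K'=K_{lo}$ or $K_{hi}$,
$$J\big(fK'(g\bar h)\big)=(Jf)K'(g\bar h)+fK'\big((Jg)\bar h-g\overline{Jh}\big).$$
The lemmas therefore give the two stated bounds for the iterates.

For higher norms, choose $\lambda\in(0,1]$ with $\lambda\|x\phi\|\le\eta$. Apply a word of length $m$, $2\le m\le4$, in the letters $\partial_x$ and $\lambda J$. Keep the transport term in the linear operator. In every other term choose for $i$ in Lemma 3 a factor carrying a letter, with $i\neq1$ for $K_{lo}$.

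The three resulting norms have orders at least $1$ and total order $m+2$. So either all have order less than $m$, or one has order $m$ and the other two are $O(\eta)$. Commutators produce only lower-order terms. Induction on $m$ gives $X$ bounds uniform in $n$.

Pass to the limit in $n$. Then approximate general data, using Corollary 5(i) for differences and Fatou's lemma for the bounds. Continuity in time follows because each dyadic piece is continuous by the equation, and the $X$ norm controls the tails uniformly in time.

Finally, suppose another $X^1$ solution agrees with $u$ at some time. It is then small in $X^1$ on a short following interval, and Corollary 5(i) shows that it equals $u$ there. ∎

## 3. Global bounds

For $t\ge1$ define the *profile* $v$ of $u$ by
$$u(t,x)=t^{-1/2}e^{ix^2/4t}v(t,y),\qquad y=x/t.$$
This map is unitary. It turns $J$ into $2i\partial_y$ and $\partial_x$ into $\frac{iy}2+t^{-1}\partial_y$. Equation (1) becomes $\mathcal E(v)=0$, where
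$$\mathcal E(v)=v_t-it^{-2}v_{yy}-\Lambda\mathcal N(v),\qquad\Lambda=\frac{iy}{2t}+t^{-2}\partial_y.$$
With the real functions $A=K|v|^2$ and $V=yA/2$, this reads
$$v_t=it^{-2}v_{yy}+it^{-1}Vv+t^{-2}(Av)_y.\tag{4}$$

### 3.1. Fixed-time estimates

Define
$$\|\rho\|_{\mathcal B}=\|\langle y\rangle\rho\|_\infty+\|\langle y\rangle K\rho\|_\infty+\|\rho\|_1,\qquad b[v]=\big\||v|^2\big\|_{\mathcal B},\qquad[f]^2=\|\langle y\rangle f\|\,\|f\|_{H^1}.$$

Fix a smooth partition $\sum_k\chi_k^2=1$, $k=1,2,4,\dots$, with $|\partial^j\chi_k|\lesssim k^{-j}$. Here $\chi_1$ is supported in $|y|\le2$, and $\chi_k$ in $k/2\le|y|\le2k$ for $k\geq2$. Write $l\sim k$ for $k/16\le l\le16k$.

Within distance $1$ of $\operatorname{supp}\chi_k$, the kernel of $\mathcal H$ gives
$$K\rho=\sum_{l\sim k}K(\chi_l^2\rho)+R_k,\qquad|R_k|+k|R_k'|\lesssim k^{-1}\|\rho\|_1.\tag{5}$$
Since $k^{1/2}\|\chi_kf\|_{\mathcal F}\lesssim[f]$, it follows that
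$$\|\rho\|_{\mathcal B}\lesssim\|\rho\|_1+\sup_kk\|\chi_k^2\rho\|_{\mathcal F},\qquad\sup_{\xi\in\mathbb R}\|e^{i\xi y}f\bar g\|_{\mathcal B}\lesssim[f][g].\tag{6}$$

The weight $\omega=\langle y\rangle^{1/2}$ satisfies $\omega(y)|\omega(y)-\omega(y')|\le|y-y'|$. Hence $\omega^2|\mathcal Hh|\le\omega|\mathcal H(\omega h)|+\|h\|_1/\pi$, and so
$$\|\langle y\rangle fKh\|\lesssim\|\omega f\|_\infty\|\omega h\|+\|f\|\,\|h\|_1.\tag{7}$$
Together with $\|Av\|\lesssim\|v\|_\infty^2\|v\|\le\|v\|^2\|v_y\|$, this gives
$$\|\langle y\rangle D_{v,\tilde v}w\|\lesssim(b[v]+b[\tilde v])\|w\|,\qquad\|\langle y\rangle(Av)_y\|+\|Av\|\lesssim b[v]\|v_y\|.\tag{8}$$

### 3.2. Two estimates in time

**Lemma 7.** *Let $v,\tilde v$ be regular on an interval in $[1,\infty)$. Suppose that both satisfy*
$$b[v]\le B,\qquad\|v\|^2+t^{-1}\|v_y\|^2+t^2\|\mathcal E(v)\|_{H^1}^2\le\eta,$$
*with $\eta'=(1+B)^2\eta$ sufficiently small. Let $w\in C_t\Sigma$ solve $w_t=it^{-2}w_{yy}+\Lambda D_{v,\tilde v}w+f$. Then for any $t,t_0$ in the interval,*
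$$\|w(t)\|\lesssim_B\Pi(t,t_0)\|w(t_0)\|+\Big|\int_{t_0}^t\Pi(t,t')\|f(t')\|\,dt'\Big|,$$
*where $\Pi(t,t')=\max(t/t',t'/t)^{C(B+\eta')}$.*

*Proof.* On a subinterval of $[T,2T]$, use the time $\sigma=1-T/t$ and the unitary dilation to the variable $Y=T^{1/2}y$. Then $v$ and $\tilde v$ solve (1) with a force coming from $it^{-1}Vv+\mathcal E(v)$. By (8), this force is $O(\sqrt{\eta'})$ in $L^1_\sigma H^1_Y$. By Corollary 5(ii), both rescaled functions are $O(\sqrt{\eta'})$ in $X^1$.

Now Corollary 5(i) and (8) give, for $t,t_0\in[T,2T]$,
$$\|w(t)\|\le(1+C\eta')\|w(t_0)\|+C\Big|\int_{t_0}^t\big(B\|w\|/t'+\|f\|\big)dt'\Big|.$$
Apply Gronwall's inequality and iterate over dyadic intervals. ∎

From now on $\mu=1/100$.

**Lemma 8.** *If $\|\rho(t)\|_{H^\sigma}\le Et^{2\mu}$ and $\|\rho_t\|_{H^{\sigma-2}}\le Et^{2\mu-2}$ on $[1,T]$, then $\|\rho(t)\|_{H^{\sigma-1/8}}\lesssim E$ there, uniformly in $T$.*

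*Proof.* For $t\le t'\le2t$, interpolation gives $\|\rho(t')-\rho(t)\|_{H^{\sigma-1/8}}\lesssim Et^{2\mu-1/16}$. Sum over dyadic times. ∎

### 3.3. The a priori estimate

**Proposition 9.** *There is $\eta_1>0$ with the following property. Let $u$ be a regular solution on $[0,T]$ with $\varepsilon=\|\phi'\|+\|x\phi\|$. Suppose $b[v]+t^{-1}\|v_y\|^2\le\eta$ on $[1,T]$, where $\varepsilon^2\le\eta\le\eta_1$. Then on $[1,T]$*
$$\|v_y\|\lesssim\varepsilon t^{C\eta},\qquad\|\langle y\rangle v\|+\|u\|_{H^1}\lesssim\varepsilon,\qquad b[v]\lesssim\varepsilon^2,\tag{9}$$
*with constants independent of $\eta$ and $T$.*

*Proof.* **Step 1: energy bounds.** Since $\|\phi\|^2\le2\|x\phi\|\|\phi'\|$, Proposition 6 gives $\|v(1)\|_\Sigma\lesssim\varepsilon$.

The function $w=v_y$ solves the equation of Lemma 7 with $\tilde v=v$ and $f=iAv/2t$. By (8), $\|f\|\lesssim\eta\|w\|/t$. Gronwall's inequality gives the first bound in (9). We take $\eta_1$ so small that $C\eta\le\mu$.

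Since $V$ is real, (4) and (8) give $\frac d{dt}\|\langle y\rangle v\|\lesssim t^{-2}\|v_y\|$. Also $\|u_x\|\le\|yv\|+t^{-1}\|v_y\|$. This proves the second bound.

**Step 2: localization in velocity.** The function $g_k=\chi_kv$ satisfies
$$\partial_tg_k=it^{-2}\partial_y^2g_k+it^{-1}Vg_k+t^{-2}F_k,\qquad F_k=\chi_k(Av)_y-2i\chi_k'v_y-i\chi_k''v.\tag{10}$$
By Step 1 and (8),
$$\|g_k\|\lesssim\varepsilon/k,\qquad\|F_k\|\lesssim\varepsilon t^\mu/k.$$

On $t\in[T_1,2T_1]\cap[1,T]$, use the time $s=-1/t$. The Strichartz estimate with force in $L^1_sL^2_y$ gives $\|g_k\|_{L^4_sL^\infty_y}\lesssim\varepsilon/k$. The $s$-interval has length at most $1/T_1$, and $dt/t=t\,ds$. So on this interval
$$\int k\|g_k\|_\infty^2\,\frac{dt}t\lesssim\frac{\varepsilon^2T_1^{1/2}}k.$$
The sum of these bounds over dyadic $T_1\lesssim k^2$ is $O(\varepsilon^2)$.

Put $m_k=k\sum_{l\sim k}\|g_l\|_\infty^2$ and $\Omega_k(t)=(1+t/k^2)^\mu$. For times beyond $k^2$ we use $m_k\lesssim\eta$. Together these bounds give
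$$\int_1^tm_k\Omega_k\,\frac{dt'}{t'}\lesssim\eta\,\Omega_k(t).\tag{11}$$

**Step 3: finite differences.** Fix $0<|h|\le1$. Put $\Delta g=g(\cdot+h)-g$ and $L_k=1+(k|h|)^{-1}$. We claim that
$$\|\Delta g_k(t)\|\lesssim\varepsilon|h|L_k^\mu\,\Omega_k(t).\tag{12}$$

Let $Q$ be the supremum of $\|\Delta g_k\|/(|h|L_k^\mu\Omega_k)$ over $k$ and $t\in[1,T]$. Step 1 gives $\|\Delta g_k\|\lesssim\varepsilon|h|t^\mu$. So $Q$ is finite, and (12) holds for $t\le L_k$.

For $t>L_k$ use
$$\Delta(Vg_k)=V(\cdot+h)\Delta g_k+g_k\Delta V,\qquad2\Delta V=hA(\cdot+h)+y\Delta A.$$
By (5), $\|g_k\|\lesssim\varepsilon/k$ and $|A|\le\eta/\langle y\rangle$, we have
$$\|g_k\Delta V\|\lesssim m_k\max_{l\sim k}\|\Delta g_l\|+\varepsilon|h|k^{-2}.$$
The real potential $V(\cdot+h)$ drops out of the energy identity. Therefore
$$\frac d{dt}\|\Delta g_k\|\lesssim\frac{m_k}t\,Q|h|L_k^\mu\Omega_k+\frac{\varepsilon|h|}{k^2t}+\frac{\varepsilon t^{\mu-2}}k.$$
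Integrate from $L_k$. Use (11), $k^{-2}\log t\lesssim\Omega_k(t)$ and $(kL_k)^{-1}\le|h|$. The result is $Q\le C\varepsilon+C\eta Q$, which proves (12).

**Step 4: the bound on $b[v]$.** Put $G(\tau,Y)=k^{1/2}g_k(k^2\tau,Y/k)$. Then $\|G\|\lesssim\varepsilon$. For $|H|\le1$, estimate (12) with $h=H/k$ gives
$$\|G(\cdot+H)-G\|\lesssim\varepsilon|H|^{1-\mu}(1+\tau)^\mu.$$
Hence $\|G\|_{H^{3/4}}\lesssim\varepsilon(1+\tau)^\mu$. In particular $\||G|^2\|_{H^{3/4}}\lesssim\varepsilon^2$ for $\tau\le1$.

For $\tau\ge1$, equation (10) gives
$$\partial_\tau|G|^2=-2\tau^{-2}\partial_Y\operatorname{Im}(\bar GG_Y)+2\operatorname{Re}(\bar G\tilde F),\qquad\|\tilde F\|\lesssim\varepsilon k^{2\mu-2}\tau^{\mu-2}.$$
Multiplication by an $H^{3/4}$ function is bounded on $H^{-1/4}$. Thus $\|\partial_\tau|G|^2\|_{H^{-5/4}}\lesssim\varepsilon^2\tau^{2\mu-2}$. By Lemma 8,
$$k\big\||g_k|^2\big\|_{\mathcal F}=\big\||G|^2\big\|_{\mathcal F}\lesssim\big\||G|^2\big\|_{H^{5/8}}\lesssim\varepsilon^2$$
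for all $k$ and $t$. Now (6) gives $b[v]\lesssim\varepsilon^2$. ∎

## 4. Proof of Theorem 1

### Existence and (a)

Let $\phi$ be Schwartz. By (6), the quantity $b[v]+t^{-1}\|v_y\|^2$ is continuous in $t$ and is $O(\varepsilon^2)$ at $t=1$.

While it is at most $\eta_1$, Proposition 9 shows that it is at most $C_1\varepsilon^2<\eta_1$, and that $\|u\|_{H^1}\lesssim\varepsilon$. Proposition 6 then extends the solution. So the solution is global, and (9) holds with $\eta=C_1\varepsilon^2$.

For general $\phi\in\Sigma$, approximate by Schwartz data and use Proposition 6 on successive unit intervals. The bounds (9) pass to the limit, and they give (a) for $t\ge1$. For $t\le1$ use Proposition 6 and (6).

### Part (b)

Put
$$\|f\|_{(T)}=T^{1/2}\|f\|+T^{1/4}\|f\|_\infty\lesssim T^{1/2}\|f\|+\|f_y\|.$$
By (7) and (9), for all $t_1,t_2\ge1$,
$$\|v(t_1)V_y(t_2)\|\lesssim\varepsilon^3t_2^\delta.\tag{13}$$

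Let $1\le T\le t\le2T$. Put $\Theta=\int_T^tV\,dt'/t'$ and $w=v(t)-e^{i\Theta}v(T)$. Then $\|w_y\|\lesssim\varepsilon T^\delta$ by (13), and
$$w_t=it^{-1}Vw+t^{-2}\partial_y(iv_y+Av),\qquad w(T)=0.$$
One integration by parts gives $\frac d{dt}\|w\|^2\lesssim\varepsilon^2T^{2\delta-2}$. Therefore $\|w\|_{(T)}\lesssim\varepsilon T^\delta$.

Write $\rho=|v|^2$. Then $|\rho(t)-\rho(T)|\le(|v(t)|+|v(T)|)|w|$. Use (7) for the $L^2$ norm and (13) for the derivative. This gives
$$\|v(t_1)(V(t)-V(T))\|_{(T)}\lesssim\varepsilon^3T^\delta\qquad(1\le t_1\le2T).\tag{14}$$

Set $Z(t)=e^{-iV(t)\log t}v(t)$. We have
$$\Theta-V(t)\log t+V(T)\log T=\int_T^t(V(t')-V(T))\frac{dt'}{t'}-(V(t)-V(T))\log t.$$
Consequently
$$\|Z(t)-Z(T)\|_{(T)}\lesssim\varepsilon(1+\varepsilon^2\log T)T^\delta.$$
Summing dyadically, $Z(t)$ converges in $L^2\cap L^\infty$ to some $W$, and $\|Z(t)-W\|_{(t)}\lesssim\varepsilon t^{\delta+\varepsilon^2}$.

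It follows that $\rho(t)\to|W|^2$ in $L^2$. So $V(t)\to V_\infty$ in $L^2_{\rm loc}$, and $V_\infty$ is bounded. Summing (14) gives $\|v(t)(V(t)-V_\infty)\|_{(t)}\lesssim\varepsilon^3t^\delta$. Hence
$$\|v(t)-e^{iV_\infty\log t}W\|_{(t)}\lesssim\varepsilon t^{\delta+\varepsilon^2}.$$
This is (b), after enlarging $C$.

### Part (c)

For $T\le t\le2T$, the difference $\rho(t)-\rho(T)$ is $O(\varepsilon^2T^{\delta-1/2})$ in $L^2$ and $O(\varepsilon^2T^\delta)$ in $H^1$. Thus
$$\big\|\rho(t)-|W|^2\big\|_{H^{1/2}}\lesssim\varepsilon^2t^{\delta-1/4}.$$
The expansion follows by integrating the identity
$$\frac d{dt}\|u\|^2=\beta\big\||u|^2\big\|_{\dot H^{1/2}}^2=\beta t^{-2}\|\rho\|_{\dot H^{1/2}}^2$$
from $t$ to $\infty$.

Next use $\||f|^2\|^2_{\dot H^{1/2}}\lesssim\|f\|^2\|f'\|^2$, with $f=u$ for $t\le1$ and $f=v$ for $t\ge1$. It gives
$$\Big|\frac d{dt}\|u\|^2\Big|\lesssim\varepsilon^2\langle t\rangle^{2\delta-2}\|u\|^2.$$
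So $\|W\|=(1+O(\varepsilon^2))\|\phi\|$.

### Part (d)

By approximation, it suffices to prove the bound on $u_x$ for Schwartz data. Put $E=\varepsilon+\|x\phi'\|$.

By scale invariance, $Su=xu_x+2tu_t+u/2$ solves $w_t=iw_{xx}+\partial_xD_uw$. Corollary 5 and Lemma 7 give $\|Su\|\lesssim Et^\delta$ for $t\ge1$. Moreover,
$$Ju_x=Su-u/2-2t\partial_x\mathcal N(u),\qquad t\|\partial_x\mathcal N(u)\|=\|iVv+t^{-1}(Av)_y\|\lesssim\varepsilon.$$
So the profile $q$ of $u_x$ satisfies $\|q\|_{H^1}\lesssim Et^\delta$. Its equation is
$$q_t-it^{-1}Vq=t^{-2}\Big(iq_{yy}+iV_yv+\frac{iy}2(Av)_y+t^{-1}(Av)_{yy}\Big).$$
By (8) and (13), the right side is $O(Et^{\delta-2})$ in $H^{-1}$. Lemma 8, applied to $|q|^2$ with $\sigma=1$, gives $\|q\|_\infty\lesssim E$. This is the bound on $u_x$.

Proposition 6 gives persistence of $H^2$ and the $W^{1,\infty}$ bound for $t\le1$. Finally, by [KL1, Theorem 1.1], $C_tH^2$ solutions are unique, and they are continuous in $H^{1,1}$ if $\phi\in H^{1,1}$. ∎

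## 5. Proof of Theorem 2

### 5.1. Reduction, and the case $\beta=0$

Fix $\theta\in(0,1)$ with $\theta<\frac1{2s}+\frac1{2r}-1$. It suffices to construct, for each small $\nu>0$, a sequence of solutions with the oscillation property and with
$$\|\phi_j\|\lesssim\nu^{1/2},\qquad\|\phi_j'\|\lesssim\nu^{-1/2},\qquad\|x\phi_j\|\lesssim\nu^{1/2-\theta}.\tag{15}$$

Indeed, rescale by $\lambda=\nu^p$, where $1-\frac1{2s}<p<\frac1{2r}-\theta$. By interpolation, the new data have norm in $H^s\cap H^{0,r}$ at most a constant times
$$\nu^{1/2}+\nu^{1/2-s(1-p)}+\nu^{1/2-r(p+\theta)}.$$
This tends to $0$ with $\nu$. A fixed rescaling preserves the oscillation property.

For $\beta=0$ we use the well-known solitons. Their role as an obstruction is also discussed in [B]. By reflection and multiplication by a constant, assume $\alpha=-1$. Put $k=1/\nu$ and $\xi=x+2kt$. Then
$$u=\Phi(\xi)\exp i\Big((k^2+1)t-k\xi-\frac34\int_0^\xi\Phi^2\Big),\qquad\Phi^2=\frac4{k+\sqrt{k^2+1}\cosh2\xi},$$
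solves (1), because $\Phi''=\Phi-k\Phi^3-\frac3{16}\Phi^5$. It satisfies (15), and $t^{1/2}|u(t,-2kt)|=t^{1/2}\Phi(0)$. This proves the theorem for $\beta=0$.

### 5.2. An approximate solution for $\beta\ne0$

Fix $0<\gamma\le1/3$ with $\gamma<\delta_1$. Put $c=2/\nu$ and $T_0=\nu^{-\theta}$.

**Lemma 10.** *Fix $M\ge1$. For all sufficiently small $\nu$ and all sufficiently large $t_*$, there is a smooth $\tilde v$ on $[T_0,t_*]\times\mathbb R$, compactly supported in $y$, such that*
$$\|\mathcal E(\tilde v)\|_{H^1}\le\nu^{1/2}t^{-M-1},\qquad b[\tilde v]\le C_0,\qquad\|\langle y-c\rangle\tilde v\|\le C_0\nu^{1/2},$$
$$\|\tilde v\|_{\mathcal F}\le\nu^{1/2}t^{1/8},\qquad\|\tilde v_y\|+\|\tilde v_y\|_{\mathcal F}\le\nu^{1/2}t^{1/2},\qquad\|\langle y-c\rangle\tilde v\|_{H^2}\le t^2.$$
*Here $C_0$ depends only on $\alpha,\beta$. Moreover, $|\tilde v(t,c)|$ has oscillation at least $\nu^{1/2}t_*^{-\gamma}$ on $I_*=[t_*-2\pi t_*^{1-\gamma},t_*]$.*

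*Proof.* **The ansatz.** Put $z=y-c$ and $\tilde v=\nu^{1/2}G(t,z)$. Then
$$t\nu^{-1/2}\mathcal E(\tilde v)=tG_t-it^{-1}G_{zz}-\big(i(1+\nu z/2)+\nu t^{-1}\partial_z\big)\mathcal N(G).\tag{16}$$
Let $\kappa$ have the sign of $\beta$, with $\kappa^2=t_*^{1+\gamma}$. Set
$$\vartheta=\kappa z+\kappa^2/t,\qquad\zeta=z+2\kappa/t,\qquad\Gamma(t)=\big(\max(t,|\kappa|)/t_*\big)^6.$$
Since $|\kappa|\le t_*^{2/3}$, we have $\Gamma\le|\kappa|^{-3}$ for $t\le|\kappa|$. Checking $t\le|\kappa|$ and $t\ge|\kappa|$ separately gives, on $[1,t_*]$,
$$t/\kappa^2\le t^{-\gamma},\qquad(1+|\kappa|/t)\Gamma\le2,\qquad(1+|\kappa|/t)\kappa^2t^{-\gamma}\Gamma\le2t.\tag{17}$$

We seek a finite sum $G=\sum_ne^{in\vartheta}p_n(t,z)$. On the $j$-th harmonic of $|G|^2$, we provisionally replace $K$ by $K_j$, where $K_0=K$ and $K_j=\alpha-i|\beta|\operatorname{sgn}j$ for $j\ne0$. Then (16) becomes $\sum_ne^{in\vartheta}R_n(p)$, where
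$$R_n(p)=t\partial_tp_n+\frac{2n\kappa}t\partial_zp_n+\frac{i(n^2-n)\kappa^2}tp_n-\frac it\partial_z^2p_n-\Big(ia_n+\frac\nu t\partial_z\Big)\mathcal N_n,$$
$$\mathcal N_n=\sum_{n_1+n_2-n_3=n}p_{n_1}K_{n_2-n_3}(p_{n_2}\bar p_{n_3}),\qquad a_n=1+\frac\nu2\big((1-n)z+n\zeta\big).$$

**Symbol classes.** Let $\mathcal C_j$ consist of the finite sequences $(p_n)$ of smooth functions on $[1,t_*]\times\mathbb R$ with the following properties:

- If $n\ne1$, then $p_n$ is supported in $|z|\le3$.
- If $n\ne0$, then $p_n$ is supported in $|\zeta|\le1$.
- With $\Gamma_0=1$ and $\Gamma_n=\Gamma$ for $n\neq0$, we have for all $m,l\geq0$
$$|\partial_t^m\partial_z^lp_n|\le C(1+\log t)^C(t^{-1}+|\kappa|t^{-2})^m\,t^{-j\gamma}\Gamma_n(t).$$

The constants may depend on $m,l$. They and the set of modes are independent of $\nu\le1$ and $t_*$.

The trilinear form defining $\mathcal N_n$ maps $\mathcal C_{j_1}\times\mathcal C_{j_2}\times\mathcal C_{j_3}$ to $\mathcal C_{j_1+j_2+j_3}$. Indeed, if $n_2=n_3$, the term inherits its support and weight from $p_{n_1}$. Otherwise it is a pointwise product. In that case $n\ne0$ forces some $n_i\ne0$, and $n\ne1$ forces some $n_i\ne1$.

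Multiplication of mode $n$ by $a_n$ preserves $\mathcal C_j$. Multiplication by $1/t$ or by $t/\kappa^2$ maps $\mathcal C_j$ to $\mathcal C_{j+1}$.

**The main wave.** Fix a real $U\in C_c^\infty(-3,3)$ with $|\beta|U^2=12$ on $[-2,2]$. Put
$$P=Ue^{i\psi},\qquad\psi=a_0K(U^2)\log t,$$
regarded as a sequence with only mode $0$. Then $P\in\mathcal C_0$ and $R(P)\in t^{-1}\mathcal C_0\subset\mathcal C_2$.

The leading linearized operators in modes $0$ and $1$ are
$$L_0q=tq_t-ia_0\big(qK(U^2)+2PK\operatorname{Re}(\bar Pq)\big),$$
$$L_1q=tq_t+\frac{2\kappa}tq_z-ia_1\big(K(U^2)+K_1U^2\big)q.$$
We claim that for $n=0,1$ and $j\ge1$, solving $L_nq=f$ backward from $q(t_*)=0$ preserves mode $n$ of $\mathcal C_j$. We use
$$\int_t^\infty t'^{-j\gamma}(1+\log t')^C\,\frac{dt'}{t'}\lesssim t^{-j\gamma}(1+\log t)^C.\tag{18}$$

For $L_0$, put $q=e^{i\psi}h$. The equation becomes
$$th_t=2ia_0UK(U\operatorname{Re}h)+e^{-i\psi}f.$$
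Integrate first for $\operatorname{Re}h$ and then for $\operatorname{Im}h$, using (18).

For $L_1$, the characteristics are $\zeta=\text{const}$. Along them the growth rate with respect to $\log t$ is $a_1|\beta|U^2$. On $|\zeta|\le1$ this rate is nonnegative, and it is at least $6$ when $t\ge2|\kappa|$. So the backward propagator from $t'$ to $t<t'$ is $O(\Gamma(t)/\Gamma(t'))$. Each $\zeta$-derivative of it costs a factor $1+\log(t'/t)$. Now use (18).

In both cases the supports are preserved, and bounds on time derivatives follow from the equations. This proves the claim.

**Iteration.** Let $p\in P+\mathcal C_1$ and $j\ge1$. The mapping properties above give two facts, both modulo $\mathcal C_{j+1}$.

1. If $q\in\mathcal C_j$ has only modes $0$ and $1$, then $R(p+q)-R(p)$ consists of $L_0q_0$ in mode $0$, $L_1q_1$ in mode $1$, and an element of $\mathcal C_j$ in mode $-1$.
2. If $q\in\mathcal C_{j+1}$ has only modes $n\ne0,1$, then $R_n(p+q)-R_n(p)=i(n^2-n)\kappa^2t^{-1}q_n$. Here we use that $|\kappa|/t\le2$ on the support of $q$.

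So a residual in $\mathcal C_j$ can be improved to $\mathcal C_{j+1}$. First remove its modes $0$ and $1$, using fact 1 and the claim. Then remove the other modes by division, using fact 2.

To start, fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $q^*$, in mode $1$, solve
$$L_1q^*=0,\qquad q^*(t_*)=t_*^{-\gamma}\chi(\zeta).$$
The propagator bound gives $q^*\in\mathcal C_1$. Modulo $\mathcal C_2$, the residual of $P+q^*$ lies in mode $-1$, and fact 2 removes it with a correction in $\mathcal C_2$. Iterating, for any fixed $j$ we obtain
$$p\in P+q^*+\mathcal C_2,\qquad R(p)\in\mathcal C_j.$$

**The bounds.** By (17), $\sum e^{in\vartheta}R_n$ is $O(t^{2-j\gamma})$ in $H^1$. For $m\ne0$ and any $L$, Plancherel's theorem gives
$$\|K(e^{im\kappa z}f)-e^{im\kappa z}K_mf\|_{H^2}\lesssim|\kappa|^{-L}\|f\|_{H^{L+2}}.$$
Since $t\le\kappa^2$, replacing $K$ by $K_m$ caused an error smaller than any power of $1/t$. So the residual bound holds for $j$ large.

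The next bounds follow term by term from (17) and its consequence $|\kappa|t^{-\gamma}\Gamma\lesssim t^{(1-\gamma)/2}$:
$$\|\langle z\rangle(G-P)\|\lesssim t^{-\gamma},\quad\|G\|_{\mathcal F}\lesssim1,\quad\|G_z\|+\|G_z\|_{\mathcal F}\lesssim t^{(1-\gamma)/2},\quad\|\langle z\rangle G\|_{H^2}\lesssim t,$$
each up to a power of $1+\log t$. Constants and logarithms are absorbed because $t\ge T_0$ and $\nu$ is small.

For $b[\tilde v]$, expand $|\tilde v|^2$ and use (6), together with
$$[\nu^{1/2}f(\cdot-c)]^2\lesssim\|\langle z\rangle f\|\,\|f\|_{H^1}.$$
The term $|P|^2=U^2$ contributes a constant depending only on $\alpha,\beta$. Every other term is $O(t^{-\gamma}(1+\log t)^C)$.

**The oscillation.** At $z=0$ and for $t\in I_*$,
$$|G|=|U(0)|\,\big|1+e^{i\vartheta}q^*/P\big|+o(t_*^{-\gamma}).$$
On $I_*$ the phase $\vartheta=\kappa^2/t$ varies by at least $2\pi$, while $q^*/P$ varies by $o(t_*^{-\gamma})$. Also $|q^*(t_*,0)|=t_*^{-\gamma}$. So the oscillation of $|G|$ is $(2+o(1))t_*^{-\gamma}$. ∎

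### 5.3. The exact solution

Choose $M$ large, depending only on $\alpha,\beta,\theta$, and then choose $\nu$ small. Below, $L$ denotes exponents depending only on $\theta$. We use $\nu^{-1}\le t^{1/\theta}$ throughout.

Solve $\mathcal E(v)=0$ backward from $v(t_*)=\tilde v(t_*)$. By Proposition 6 and scaling, the regular solution continues as long as $\|u\|$ is small and $\|u_x\|$ is bounded. Put $w=v-\tilde v$, and assume on $[T,t_*]\subset[T_0,t_*]$ that
$$\|w\|_{H^1}\le t^{-M/2},\qquad b[v]\le C_0+1.\tag{19}$$
We improve both bounds.

Since $t^{-M/2}\le\nu$, we have
$$\|v\|\lesssim\nu^{1/2},\qquad\|v_y\|\lesssim\nu^{1/2}t^{1/2},\qquad\|v\|_{\mathcal F}\lesssim\nu^{1/2}t^{1/8}.$$
By (4) and (8),
$$\Big|\frac d{dt}\|(y-c)v\|\Big|\lesssim t^{-2}\big(1+c\|v\|_{\mathcal F}^2\big)\|v_y\|\lesssim\nu^{1/2}t^{-5/4}.$$
Hence
$$\|\langle y-c\rangle v\|\lesssim\nu^{1/2},\qquad\|u_x\|\lesssim\nu^{-1/2}.\tag{20}$$
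It follows that $[w]\lesssim t^{L-M/4}$ and $[\tilde v]\lesssim t^L$. By (6), $b[v]\le C_0+\frac12$.

Lemma 7 applies with $B=C_0+1$ and $\eta\sim\nu$. Its growth exponent is bounded independently of $M$. Since
$$w_t=it^{-2}w_{yy}+\Lambda D_{v,\tilde v}w-\mathcal E(\tilde v),\qquad w(t_*)=0,$$
it gives $\|w\|\lesssim t^{-M}$. With (19), this implies $\|w\|_{\mathcal F}\lesssim t^{-3M/4}$.

Next, $w_y$ solves the equation of Lemma 7 with operator $D_v$ and force
$$f=\Lambda(D_v-D_{\tilde v})\tilde v_y+\frac i{2t}D_{v,\tilde v}w-\partial_y\mathcal E(\tilde v).$$
Each term of $(D_v-D_{\tilde v})\tilde v_y$ has one factor $w$, one factor $\tilde v_y$, and one factor $v$ or $\tilde v$.

When the derivative in $\Lambda$ falls on a factor, put that factor in $L^2$ and the other two in $\mathcal F$. For the multiplier $y$ in $\Lambda$, move $y$ onto $\tilde v_y$, using $y\mathcal Hh=\mathcal H(yh)+\pi^{-1}\int h$ if necessary. This gives
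$$\|f\|\lesssim t^{-2+\frac12+\frac18}\|w_y\|+t^L\big(\|w\|+\|w\|_{\mathcal F}\big)+t^{-M-1}\lesssim t^{-11/8-M/2}.$$
By Lemma 7, $\|w_y\|\lesssim t^{-3/8-M/2}$. This improves (19), because $T_0$ is large. So the solution exists on all of $[T_0,t_*]$, and (19) and (20) hold there.

Finally, set
$$u^*(t,x)=u(t+T_0,x+cT_0),\qquad0\le t\le t_*-T_0.$$
We have $\|xu^*(0)\|=T_0\|(y-c)v(T_0)\|$. So (20) shows that $u^*(0)$ satisfies (15), uniformly in $t_*$. Moreover,
$$t^{1/2}|u^*(t,ct)|=\Big(\frac t{t+T_0}\Big)^{1/2}|v(t+T_0,c)|.$$
For $t+T_0\in I_*$, the first factor is $1+O(T_0/t_*)$, and $|v-\tilde v|\lesssim t_*^{-M/2}$. By Lemma 10, the oscillation is at least $\frac12\nu^{1/2}t_*^{-\gamma}$ for large $t_*$.

Keep $\nu$ fixed and let $t_*\to\infty$. Since $\gamma<\delta_1$, this gives the sequence required in Section 5.1. ∎
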